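\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Wide and long-lived Tamm oscillations in semi-infinite nonlinear waveguide arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that light can swing between the edge of a uniform semi-infinite waveguide array and a reflector which it induces itself. For cubic and saturable, focusing and defocusing nonlinearity, a beam holding almost all of the power can make any prescribed number of round trips across arbitrarily many channels. In strongly saturable media no separate reflector is needed. The light forms its own cavity of $N$ channels, and its centroid swings over about $0.36N$ channels for a distance that is exponentially long in a power of the nonlinearity coefficient.
\end{abstract}

\maketitle

A periodic medium that ends abruptly can bind waves to its boundary, as Tamm showed for electrons \cite{1}. The edge of a uniform array of optical waveguides binds no linear wave, but above a power threshold it supports surface solitons. These were predicted in Ref.~\cite{2}, observed in focusing \cite{3} and defocusing \cite{4} arrays, and explained by an effective potential in which the edge repels the beam \cite{4,5}.

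Below this threshold, Stepi\'c et al.\ found numerically that a beam pushed off the edge may turn back, and they called the motion a Tamm oscillation \cite{6}. In their simulations the beam radiates, its period grows, and it drifts away or becomes pinned. Out-of-phase beams behave similarly \cite{7}. Periodic returns to a surface have since been obtained in arrays with a built-in gradient of index or coupling \cite{8,9}. For the uniform array we know of no proof that wide oscillations exist, and of no estimate of their lifetime.

The closest rigorous results concern exact two-frequency breathers \cite{10,11,12} and the exponentially long stability of breathers in weakly coupled lattices \cite{13} (see also \cite{14}). We show below that the nonresonance condition behind the former limits their swing to $\pi/2$ channels. It is also known that a discrete soliton can reflect a weak signal \cite{15,16}, that two solitons can form a resonator \cite{17}, that light can be trapped behind its own sharp fronts \cite{18}, and that a saturable lattice becomes nearly linear at high intensity \cite{19}.

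In this Letter we prove two results for the lattice model of Ref.~\cite{6}. The first gives Tamm oscillations of arbitrary width, number and contrast in all four media considered there. The second gives, in saturable media, arbitrarily wide oscillations which keep their amplitude over an exponentially long distance.

The amplitudes in the channels $n\ge1$ obey
\begin{equation}
i\frac{dU_n}{d\xi}+C(U_{n+1}+U_{n-1}-2U_n)-g(|U_n|^2)U_n=0,\qquad U_0=0,
\end{equation}
with $C>0$, $\beta\ne0$, and $g(s)=\beta s$ (cubic) or $g(s)=\beta s/(1+s)$ (saturable). Put $t=C\xi$ and $\psi_n=\sqrt{|\beta|/C}\,e^{2it}U_n$. If $\beta<0$, also replace $\psi_n$ by $(-1)^n\bar\psi_n$. These changes only rescale the intensities, and all four cases become
\begin{equation}\label{model}
i\dot\psi=h\psi+F(\psi),\qquad (h\psi)_n=-\psi_{n+1}-\psi_{n-1},
\end{equation}
where $F(\psi)=g_b(|\psi|^2)\psi$ and $g_b(s)=s/(1+s/b)$. Here $b=|\beta|/C$ in saturable media and $b=\infty$ in cubic media. We write $\|\cdot\|$ for the $\ell^2$ norm. The power $P=\|\psi\|^2$ is conserved, and the linear band is $[-2,2]$.

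Two elementary facts show what is at stake. The current from channel $n$ to $n+1$ is $2\,{\rm Im}(\bar\psi_n\psi_{n+1})$. Differentiating it and summing, with $g_n=g_b(|\psi_n|^2)$, gives
\begin{equation}
\frac{d^2}{dt^2}\sum_n n|\psi_n|^2=2|\psi_1|^2+2\sum_n(g_n-g_{n+1})\,{\rm Re}(\bar\psi_n\psi_{n+1}).
\end{equation}
The first term is the exact repulsion of the edge. In a linear array it acts alone, so a receding centroid never turns back.

Next, the same current shows that the truncated centroid $X_N=P^{-1}\sum_n\min(n,N)|\psi_n|^2$ has speed at most $2$. A two-frequency breather has equally spaced spectral lines, and the constructions of Refs.~\cite{10,11,12} require all of them to avoid the band. Their spacing then exceeds $4$, so the intensity has period less than $\pi/2$. Hence $X_N$ swings over less than $\pi/2$ channels. Wide oscillations cannot meet this nonresonance condition, and their radiation has to be controlled.

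\emph{Theorem 1.} There is an absolute constant $c_*$ with the following property. Let $K\ge1$ be an integer and $0<\eta<1/2$. Let the medium be cubic, or saturable with $b\ge c_*K/\eta$. For every sufficiently large multiple $M$ of $6$ there is an input, with $P$ bounded independently of $M$, such that at $t=jM/\sqrt3$, $j=0,\dots,2K$, more than $(1-\eta)P$ lies in the channels
\[
n\le\eta M\quad(j\ \text{even}),\qquad (1-\eta)M\le n\le M\quad(j\ \text{odd}).
\]
The same holds for all inputs within distance $M^{-1/2}$ of this one.

For the second result we need the eigenvalues and modes of an $N$-channel array,
\[
\lambda_j=-2\cos\frac{j\pi}{N+1},\qquad \varphi_j(n)=\sqrt{\frac2{N+1}}\,\sin\frac{jn\pi}{N+1},
\]
with $\varphi_j(n)=0$ for $n>N$.

\emph{Theorem 2.} Let $N\ge4$, with $N+1$ not divisible by $3$, and let $\eta>0$. There are $\varepsilon,c_1>0$ such that the following holds in saturable media for all sufficiently large $b$. Take any amplitudes $b^{-5/4}\psi_n(0)$, $n\le N$, within distance $\varepsilon$ of $(\varphi_1+\varphi_2)/\sqrt2$. They can be completed by a small tail in $n>N$ so that, for suitable real phases $\chi(t)$ and $\phi(t)$,
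\begin{equation}\label{beat}
\Big\|b^{-5/4}\psi-e^{i\chi}\frac{\varphi_1+e^{-i\phi}\varphi_2}{\sqrt2}\Big\|\le\eta,\qquad |\dot\phi-(\lambda_2-\lambda_1)|\le\eta
\end{equation}
for all $|t|\le\Lambda:=\exp(c_1b^{1/(2N+6)})$. The same holds on an open set of inputs containing these.

Summing $n\varphi_1(n)\varphi_2(n)$ in Eq.~(\ref{beat}) gives $X_N=\frac12(N+1-D_N\cos\phi)+O(N\eta)$, where
\begin{equation}
D_N=\frac1{N+1}\Big[\csc^2\frac{\pi}{2N+2}-\csc^2\frac{3\pi}{2N+2}\Big]\sim\frac{32N}{9\pi^2}.
\end{equation}
Already $D_4=4/\sqrt5$ exceeds $\pi/2$. For large $N$ and small $\eta$, about $\frac12+\frac4{3\pi}\approx92\%$ of the light lies alternately in each half of the cavity.

We first prove Theorem 1. The reflector is a soliton in channel $M$. The beam is faint but carries much more power than the soliton, so its nonlinear phase is large and must be kept. Throughout this proof $d=n-M$ and $c$ denotes absolute constants. Constants in $O(\cdot)$ and $\lesssim$ may depend on $K$, $\eta$ and the input envelope, but not on $M$.

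Fix $a_0^4=c_*K/\eta$ with $c_*$ large, so that $b\ge a_0^4$. For $|a-a_0|\le1$ there is a real even solution of $h\Phi+F(\Phi)=\Omega\Phi$ on the whole lattice with
\begin{equation}\label{sol}
\Phi_0=a,\quad |\Omega-a^2|\le c,\quad |\partial_a^j\Phi_d|\le c\,a^{-1-j}8^{-|d|}\quad(d\ne0,\ j\le2).
\end{equation}
This is the usual anticontinuum construction \cite{10}. The equation for $\Phi/a$ is analytic in the small parameters $a^{-2}$ and $a^2/b$. After $\Omega$ is eliminated at $d=0$, the implicit function theorem applies to the channels $d\ge1$ in the norm $\sup 8^{d}|\cdot|$. The solution there vanishes when the first parameter does, which gives Eq.~(\ref{sol}).

We now scatter a wave with $k=\pi/3$ and $\omega=-2\cos k=-1$ off this soliton. Let $\Omega_0=\Omega(a_0)$, $\gamma=\Phi^2g_b'(\Phi^2)$ and $\alpha=g_b(\Phi^2)+\gamma$. At $a=a_0$ and $\theta=\Omega_0t$, the field
\begin{equation}\label{V0}
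V^0=Ae^{-i\omega t}p+\bar Ae^{i(\omega t-2\theta)}\bar q
\end{equation}
solves the linearization about $e^{-i\theta}\Phi$ for every constant $A$, provided
\begin{equation}\label{bog}
(h+\alpha-\omega)p+\gamma q=0,\qquad (h+\alpha+\omega-2\Omega_0)q+\gamma p=0 .
\end{equation}
At $d=0$ the matrix acting on $(p_0,q_0)$ is $a_0^2\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$ plus a matrix of norm at most $c$. Thus $(p_0,q_0)$ is at most $ca_0^{-2}$ times the neighboring values. On the two half-lines $d\ne0$ we invert $h-\omega$ with the bounded outgoing kernel $\sin(k|d|)e^{ik|d'|}/\sin k$, $|d|\le|d'|$. We invert $h+\omega-2\Omega_0$ by a geometric series.

The remaining terms have norm at most $ca_0^{-2}$ with respect to $\sup|p_d|+\sup8^{|d|}|q_d|$. Iterating from $p=2i\sin kd$ for $d<0$, and zero otherwise, gives a solution with
\begin{equation}\label{asy}
p_d=\ell_d+\begin{cases}e^{ikd}+Re^{-ikd},&d<0,\\ Te^{ikd},&d>0,\end{cases}
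\end{equation}
where $\ell_d,q_d=O(8^{-|d|})$ and $|T|\le ca_0^{-2}$. By Eq.~(\ref{bog}), ${\rm Im}(\bar p_dp_{d+1}+\bar q_dq_{d+1})$ is independent of $d$. Hence $|R|^2+|T|^2=1$, and $|R|^{2K}\ge1-\eta/2$ for large $c_*$.

To follow the soliton, write $\psi_M=ae^{-i\theta}$ and $\psi=e^{-i\theta}\Phi(a)+v$, so that $v_M=0$. Let $S=v_{M-1}+v_{M+1}$, and let $h_D$ be $h$ with zero boundary values at $n=0$ and $n=M$. Equation~(\ref{model}) becomes
\begin{align}
&a(\dot\theta-\Omega(a))+i\dot a=-e^{i\theta}S,\label{mod}\\
&i\dot v=h_Dv+F(v)+B(a,\theta)v+Q,\label{veq}
\end{align}
where
\[
Bv=\alpha v+\gamma e^{-2i\theta}\bar v+e^{-i\theta}\big[a^{-1}\Phi\,{\rm Re}(e^{i\theta}S)+i\,\partial_a\Phi\,{\rm Im}(e^{i\theta}S)\big].
\]
Here $Q$ is the Taylor remainder of $F$. By Eq.~(\ref{sol}), for $|v_n|\le1$,
\begin{equation}\label{Bbound}
|(Bv)_n|\le ca_0^{-2}8^{-|d|}(|v_n|+|S|),\qquad |Q_n|\lesssim8^{-|d|}|v_n|^2 ,
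\end{equation}
and $\partial_aB$ obeys the same bound as $B$. Cutting $\Phi$ off at $n=0$ adds a source $O(8^{-M})$, which we absorb in the errors below.

The linearized change of variables subtracts $\frac12(p_0+q_0)\partial_a\Phi\pm\frac12(p_0-q_0)\Phi/a_0$ from $p$ (upper sign) and $q$ (lower sign). From now on $p$, $q$ and $\ell$ denote these modified sequences. Then $p_0=q_0=0$, Eq.~(\ref{asy}) still holds, and
\begin{equation}\label{lin}
i(\partial_t+\Omega_0\partial_\theta)V^0=h_DV^0+B(a_0,\theta)V^0 .
\end{equation}

We describe the beam by nonlinear geometric optics \cite{20}, in the slow variables $x=n/M$ and $\tau=t/M$. The forward and backward envelopes solve
\begin{equation}\label{env}
i(\partial_\tau\pm\sqrt3\,\partial_x)A_\pm=(|A_\pm|^2+2|A_\mp|^2)A_\pm ,
\end{equation}
with $A_-=0$ for $x>1$. With $A(\tau)=A_+(1-0,\tau)$, the boundary conditions are
\[
A_+(0)=-A_-(0),\qquad A_-(1-0)=RA,\qquad A_+(1+0)=TA .
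\]
Initially $A_-=0$, while $A_+=A^0$ is smooth with compact support in $(0,\eta)$. We normalize $W=\int|A^0|^2dx=4\|\Phi(a_0)\|^2/\eta$.

The moduli $|A_\pm|$ travel along rays exactly as in the linear problem, and the phases follow by integration along these rays. The solution is therefore smooth on each side of $x=1$, and its total power stays equal to $W$. At $\tau=j/\sqrt3$, $j\le2K$, a power of at least $|R|^{2K}W$ lies in $(0,\eta)$ for even $j$ and in $(1-\eta,1)$ for odd $j$.

The input of Theorem 1 is
\begin{equation}\label{input}
\psi_n(0)=\Phi_{n-M}(a_0)+M^{-1/2}A^0(n/M)e^{i\pi n/3}.
\end{equation}
Put $Z=-(A_+^2\bar A_-+A_-^2\bar A_+)/3$. Define $V_0=V_M=0$ and, for all other $n$,
\begin{align*}
M^{1/2}V_n={}&e^{-i\omega t}\big[A_+e^{ikn}+A_-e^{-ikn}+M^{-1}(-1)^nZ+A\ell_d\big]\\
&+\bar Ae^{i(\omega t-2\theta(t))}\bar q_d .
\end{align*}
The last term uses the true phase $\theta(t)$, so the drift of this phase never has to be estimated. We have $\|V\|_\infty\lesssim M^{-1/2}$. Riemann sums, with summation by parts in the cross term, give $\|V\|^2=W+O(M^{-1})$. As $|R|^{2K}W/(W+\|\Phi\|^2)\ge1-3\eta/4$, Theorem 1 follows once we show that $r=v-V$ is $O(M^{-1/2})$ for $0\le t\le2KM/\sqrt3$. This is true at $t=0$ for all inputs allowed in the theorem.

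Insert $V$ into Eq.~(\ref{veq}) with $a=a_0$ and $Q=0$, and expand the envelopes. In the plane-wave part, the terms of order $M^{-1/2}$ cancel by the dispersion relation. At order $M^{-3/2}$, the harmonics $e^{\pm ikn}$ cancel by Eq.~(\ref{env}), and $e^{\pm3ikn}=(-1)^n$ cancels by the choice of $Z$. There remains $O(M^{-5/2})$ on $O(M)$ channels, and $O(M^{-3/2})$ at $n=1$.

Near the soliton, since $e^{ikM}=1$, we have $V=M^{-1/2}V^0+O(M^{-3/2}(1+|d|))$. By Eq.~(\ref{lin}) the localized terms also cancel up to $O(M^{-3/2})$ in norm. The one exception is $(\dot\theta-\Omega_0)\partial_\theta V$, which is $O(M^{-1/2}|\dot\theta-\Omega_0|8^{-|d|})$.

Suppose for now that $\|r\|\le M^{-2/5}$ and $|a-a_0|\le1$. Then $P=\|\Phi(a)\|^2+W+O(M^{-1/2}+\|r\|)$, and $\partial_a\|\Phi\|^2\ge a_0$. Conservation of $P$ and Eq.~(\ref{mod}) give
\begin{equation}\label{adrift}
|a-a_0|+|\dot\theta-\Omega_0|\lesssim M^{-1/2}+\|r\| .
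\end{equation}
Let $w_n=2^{-|d|}$. Then $i\dot r=h_Dr+G_1+G_2$, where
\begin{align}
\|G_1\|&\lesssim M^{-3/2}+(M^{-1}+\|r\|_\infty^2)\|r\|,\label{G1}\\
\|G_2/w\|&\le(ca_0^{-2}+O(\|r\|))\|wr\|+O(M^{-1}+M^{-1/2}\|r\|).\label{G2}
\end{align}
Here $G_1$ consists of $F(v)-F(V)$ and the $O(M^{-3/2})$ residual. The term $G_2$ consists of $B(a,\theta)r$, $[B(a,\theta)-B(a_0,\theta)]V$, $Q$ and the exception above, and it is bounded by Eqs.~(\ref{Bbound}) and (\ref{adrift}).

We control $r$ by versions of the smoothing \cite{21} and dispersive \cite{22} estimates that hold inside the cavity. On an interval $[t_0,t_1]$ of length at most $M$, set
\[
\tn r=\|r\|_{L^\infty\ell^2}+\|wr\|_{L^2\ell^2}+M^{-1/3}\|r\|_{L^2\ell^\infty}.
\]
We claim that
\begin{equation}\label{smooth}
\tn r\le c\big(\|r(t_0)\|+\|G_1\|_{L^1\ell^2}+\|G_2/w\|_{L^2\ell^2}\big).
\end{equation}

Take $z=-2\cos\zeta$ with ${\rm Im}\,z=\pm1/M$ and ${\rm Im}\,\zeta>0$. Then $\sinh{\rm Im}\,\zeta\ge1/(2M)$. For two channels on the same side of the soliton, at distances $d\le d'$ from it, the kernel of $(h_D-z)^{-1}$ is
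\[
\frac{\sin\zeta d}{\sin\zeta}\,e^{i\zeta d'}\quad\text{(right)},\qquad
\frac{\sin\zeta d}{\sin\zeta}\,\frac{\sin\zeta(M-d')}{\sin\zeta M}\quad\text{(left)}.
\]
Since $|\sin\zeta d/\sin\zeta|\le d\,e^{d\,{\rm Im}\,\zeta}$ and $|\sin\zeta M|\ge\sinh(M\,{\rm Im}\,\zeta)$, both are at most $cd$ in modulus. Hence $\|w(h_D-z)^{-1}w\|\le c$. Plancherel's theorem with the damping $e^{\mp t/M}$ now bounds the retarded and advanced Duhamel operators, multiplied by $w$ on both sides, on $L^2\ell^2$. Together these make up $\mathcal K\mathcal K^*$ for $\mathcal Kf=we^{-ith_D}f$, so $\mathcal K$ and $\mathcal K^*$ are bounded too. Duhamel's formula and Minkowski's inequality then give the first two parts of Eq.~(\ref{smooth}).

For the third part, the kernel of $e^{-ith_D}$ is a sum of images of the Bessel kernel $i^mJ_m(2t)$. We use $|J_m(2t)|\le c(1+|t|)^{-1/3}$, which holds uniformly in $m$ \cite{23}, and $|J_m(2t)|\le|t|^m/m!$ for the distant images. For $|t|\le M$ the sum is at most $c(1+|t|)^{-1/3}$, whose $L^2$ norm is at most $cM^{1/6}$. Young's inequality and the same duality argument give $\|e^{-ith_D}f\|_{L^4\ell^\infty}\le cM^{1/12}\|f\|$.

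Composing this with $\mathcal K^*$ bounds the untruncated Duhamel integral of $G_2$. The Christ--Kiselev lemma \cite{24} states that an integral operator bounded from $L^2$ to $L^4$, between Banach-space-valued functions, keeps a comparable norm when restricted to earlier times. So the retarded integral obeys the same bound. H\"older's inequality costs a factor $M^{1/4}$, which proves Eq.~(\ref{smooth}).

On an interval of length $\vartheta M$ with $\vartheta\le1$, Eqs.~(\ref{G1})--(\ref{smooth}) give
\[
\tn r\le c\|r(t_0)\|+O(M^{-1/2})+\big[ca_0^{-2}+O\big(\vartheta^{1/2}+\tn r+M^{2/3}\tn r^2\big)\big]\tn r .
\]
Choose $c_*$ large, then $\vartheta$ small, then $M$ large. The bracket is below $1/2$ as long as $\tn r\le M^{-2/5}$. We need $O(K/\vartheta)$ such intervals, a number independent of $M$, so $\tn r=O(M^{-1/2})$ on all of them. With Eq.~(\ref{adrift}) this improves the provisional assumptions, which therefore hold throughout by continuity. Theorem 1 is proved.

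We turn to Theorem 2. Its mechanism is that the $N$ saturated channels form an almost linear array, whose frequencies lie far outside the band of the unlit channels. We use the following form of Neishtadt's averaging \cite{25} twice. Phase space is complexified by treating the field and its conjugate as independent, and $X_H$ is the vector field of a Hamiltonian $H$.

\emph{Lemma.} Let the norm satisfy $\|X_H\|\le\kappa\|dH\|$ for all $H$. Let $J$ generate a linear, isometric, $2\pi$-periodic flow. Let $\mathcal D$ be a real invariant set of this flow and $\mathcal D_\rho$ its complex $\rho$-neighborhood, $\rho\le1$. Suppose that $H=\varpi J+H_0+H_1$ is real analytic on $\mathcal D_\rho$, where
\[
\{J,H_0\}=0,\qquad \|X_{H_0}\|\le\mu|\varpi|,\qquad |H_1|\le\epsilon\le\mu|\varpi|/\kappa .
\]
For small $\mu$ there is a real canonical map $\Psi$ on $\mathcal D_{\rho/2}$, with inverse defined on $\mathcal D_{\rho/4}$. Both move points by $O(\mu^{-1/2}\kappa\epsilon/|\varpi|)$, and
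\[
H\circ\Psi=\varpi J+H_0+H_2+H_*,
\]
with $\{J,H_2\}=0$, $|H_2|\le2\epsilon$ and $|H_*|\le\epsilon\exp(-c'\mu^{-1/2})$. The constants depend only on $\rho$. If $H$, $J$ and $\mathcal D$ are invariant under a common phase shift of all channels, then $\Psi$ conserves the power.

To prove this we make $m$ steps, each reducing the radius by $2s$, where $s=\rho/(4m)$. We take $m$ as large as $16\pi\mu\le s^2$ allows. Suppose that before step $j$ the Hamiltonian is $\varpi J+H_0+H_2+f$, with $\{J,H_2\}=0$, $|H_2|\le2\epsilon-2\epsilon_j$ and $|f|\le\epsilon_j=2^{-j}\epsilon$. Let $\langle f\rangle$ be the average of $f$ along the flow of $J$. Integration along this flow solves $\{\varpi J,\Gamma\}=\langle f\rangle-f$ with $|\Gamma|\le2\pi\epsilon_j/|\varpi|$.

On the domain reduced by $s$, Cauchy's estimate gives $\|X_\Gamma\|\le2\pi\kappa\epsilon_j/(|\varpi|s)\le s$. The flow $\Psi^\tau$ of $\Gamma$ thus exists for $\tau\le1$ on the domain reduced by $2s$. At $\tau=1$ it adds $\langle f\rangle$ to $H_2$ and replaces $f$ by
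\[
\int_0^1\{H_0+H_2+(1-\tau)\langle f\rangle+\tau f,\ \Gamma\}\circ\Psi^\tau\,d\tau .
\]
This is at most $(\mu|\varpi|+3\kappa\epsilon/s)\,2\pi\epsilon_j/(|\varpi|s)\le8\pi\mu\epsilon_j/s^2\le\epsilon_j/2$. Summing the displacements, and reversing the flows for the inverse, gives the stated bounds. Each $\Gamma$ inherits the phase symmetry, which proves the last assertion.

From here on, constants depend only on $N$. Write $\psi=b^{5/4}(u,y)$, where $u=\sum_jc_j\varphi_j$ occupies the channels $n\le N$ and $y$ the rest. The Hamiltonian is $b\|u\|^2+H_0+H_1$, with
\begin{align*}
H_0&=E-b^{-1/2}\sum_{n\le N}\ln(b^{-3/2}+|u_n|^2),\qquad E=\sum_j\lambda_j|c_j|^2,\\
H_1&=-2\,{\rm Re}(\bar u_Ny_{N+1})+\langle y,hy\rangle\\
&\quad+b^{-1/2}\sum_{n>N}\big[b^{3/2}|y_n|^2-\ln(1+b^{3/2}|y_n|^2)\big].
\end{align*}
Let $\mathcal T$ be the torus $|c_1|^2=|c_2|^2=1/2$, $c_j=0$ for $j\ge3$. No $u_n$ vanishes on $\mathcal T$. Indeed, that would require $2|\cos(n\pi/(N+1))|=1$, and hence that $3$ divides $N+1$. So the logarithms in $H_0$ are analytic and bounded on a fixed complex neighborhood of $\mathcal T$.

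The first averaging removes the radiation. Take $\mathcal D=\mathcal T\times\{0\}$, $J=\|u\|^2$, $\varpi=b$, and the norm $\max(\|u\|,\|y\|/\delta)$ with $\delta=b^{-5/6}$. Then $\kappa=O(\delta^{-2})$ and $X_{H_0}=O(1)$. Since $b^{3/2}\delta^2\to0$, the term $H_1$ is analytic and is $O(\delta+\delta^2+b^{5/2}\delta^4)=O(\delta)$. The Lemma applies with $\mu=O(b^{-1/6})$. The map $\Psi$ moves points by $O(b^{-1/12})$, and $H_*$ is smaller than every power of $1/\Lambda$.

We keep the names $(u,y)$ for the new variables and consider inputs with
\begin{equation}\label{open}
\|u(0)-(\varphi_1+\varphi_2)/\sqrt2\|<2\varepsilon,\qquad \|y(0)\|<\Lambda^{-3}.
\end{equation}
Their image under $\Psi$ is open. By Brouwer's theorem, the first $N$ components of $\Psi(u,0)$ take every value within $\varepsilon$ of $(\varphi_1+\varphi_2)/\sqrt2$. This supplies the tails in Theorem 2.

Suppose for now that $u$ stays in a fixed small neighborhood of $\mathcal T$. The sum $J+\|y\|^2$ is conserved and $\dot J=\{J,H_*\}$, so $\|y\|\le2\Lambda^{-3}$ for $|t|\le\Lambda$. In the frame rotating with frequency $b$, the vector $u$ therefore follows the Hamiltonian $E+Y$, up to a forcing $O(\Lambda^{-2})$. Here
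\[
Y=H_0-E+H_2(u,0)=O(b^{-1/2})
\]
is analytic near $\mathcal T$. In particular, $\|u\|^2$ and $E$ change by $O(b^{-1/2})$.

These two invariants do not stop modes $1$ and $2$ from feeding the others. We obtain more invariants from the arithmetic of the $\lambda_j$. The use of periodic approximations follows Refs.~\cite{26,27}, and cyclotomic fields were applied to lattice resonances in Ref.~\cite{28}.

All $\lambda_j$ lie in $\mathbb Z[\lambda_1]$. The field $\mathbb Q(\lambda_1)$ is the real subfield of $\mathbb Q(e^{i\pi/(N+1)})$. It is Galois, of degree $\nu$ with $2\le\nu\le(N+1)/2$. For each automorphism $\sigma$ put
\[
E_\sigma=\sum_j\sigma(\lambda_j)|c_j|^2 .
\]
Define $\mu$ anew by $\mu^{\nu+1}=b^{-1/2}$. We claim that every $E_\sigma$ changes by only $O(\mu)$ for $|t|\le\Lambda$.

Minkowski's convex body theorem gives a nonzero $\varsigma\in\mathbb Z[\lambda_1]$ with $|\varsigma|\lesssim\mu^{1-\nu}$ and $|\sigma(\varsigma)|\le\mu$ for all $\sigma\ne{\rm id}$. The product of its conjugates is a nonzero integer. Hence also $|\varsigma|\ge\mu^{1-\nu}$ and $|\sigma(\varsigma)|\gtrsim\mu$. For $l=0,\dots,\nu-2$ let
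\[
J_l=\sum_j{\rm Tr}(\varsigma\lambda_1^l\lambda_j)|c_j|^2=\sum_\sigma\sigma(\varsigma\lambda_1^l)E_\sigma .
\]
The traces are integers, so $J_l$ generates a unitary $2\pi$-periodic flow which preserves $\mathcal T$. With $\varpi_l=1/(\varsigma\lambda_1^l)$, which has size $\mu^{\nu-1}$, we have
\begin{equation}
E=\varpi_lJ_l-\varpi_lI_l,\qquad I_l=\sum_{\sigma\ne{\rm id}}\sigma(\lambda_1)^l\sigma(\varsigma)E_\sigma .
\end{equation}
Here $X_{I_l}=O(\mu)$ and $Y=O(\mu^2|\varpi_l|)$. The Lemma thus applies to $E+Y$, for each $l$ separately, with the Euclidean norm. Its map moves points by $O(\mu^{3/2})$. Its remainder is $O(\Lambda^{-2})$ for small $c_1$, because $\mu^{-1/2}=b^{1/(4\nu+4)}\ge b^{1/(2N+6)}$.

In the variables given by this map, both $J_l$ and the energy $E+Y$ change by less than any power of $\mu$ for $|t|\le\Lambda$, even with the forcing. Comparing the two in the normal form shows that $I_l$ changes by $O(\mu^2)$. Returning to $u$ alters $I_l$ by only $O(\mu^{5/2})$. The numbers $\sigma(\lambda_1)$ are distinct, so we can invert the Vandermonde system. Each $\sigma(\varsigma)E_\sigma$ then changes by $O(\mu^2)$, and the claim follows.

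Since $3$ is prime to $2N+2$, cubing $e^{i\pi/(N+1)}$ defines an automorphism, and it sends $\lambda_j$ to $\lambda_j^3-3\lambda_j$. The polynomial
\begin{equation}
\Pi(\lambda)=-(\lambda-\lambda_1)(\lambda-\lambda_2)(\lambda+\lambda_1+\lambda_2)
\end{equation}
has no quadratic term. So $\sum_j\Pi(\lambda_j)|c_j|^2$ is a fixed combination of $\|u\|^2$, $E$ and this $E_\sigma$, and it changes by $O(\mu)$. Moreover $\Pi(\lambda_j)>0$ for $j\ge3$, because $\lambda_j+\lambda_1+\lambda_2\le\lambda_2<0$ when $N\ge4$. Therefore
\[
\sum_{j\ge3}|c_j|^2=O(\varepsilon^2+\mu).
\]
The values of $\|u\|^2$ and $E$ now give $|c_1|^2,|c_2|^2=\frac12+O(\varepsilon+\mu)$.

Thus $u$ stays within $O(\varepsilon+\sqrt\mu)$ of $\mathcal T$. For small $\varepsilon$ and large $b$ this justifies the provisional assumption by continuity. Finally, $i\dot c_j=\lambda_jc_j+O(b^{-1/2})$ in the rotating frame, so $\phi=\arg c_1-\arg c_2$ satisfies $\dot\phi=\lambda_2-\lambda_1+O(b^{-1/2})$. Applying $\Psi$ gives Eq.~(\ref{beat}) and proves Theorem 2.

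For experiments, the input (\ref{input}) requires one intense channel and one broad tilted beam, as in work on blocker solitons \cite{16}. The second regime requires intensities $|U_n|^2$ of order $(|\beta|/C)^{3/2}$, and its full lifetime is proved only for an accurately prepared tail. Both theorems are asymptotic, and we have not optimized the constants. They concern the lattice model (1), and they do not certify the particular narrow-beam trajectories computed in Ref.~\cite{6}. We do not claim that wide oscillations last forever.

In conclusion, we have proved that a uniform semi-infinite nonlinear array supports Tamm oscillations far wider than any nonresonant two-frequency breather allows. The edge repels the light, and a reflector induced by the light sends it back. In cubic and in sufficiently nonlinear saturable media, of either sign, almost all of the power can make any prescribed number of round trips. In saturable media the beam can serve as its own reflector, and it then swings across a fixed fraction of its cavity exponentially many times.

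\end{document}
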